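# A Short Proof of the Iterative Quantization Theorem for Two-way Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**

Power control over a fading link relies on channel knowledge acquired through noisy training and noisy feedback. Aggarwal and Sabharwal showed that $K$ rounds of training and $K-1$ rounds of binary feedback nevertheless attain the diversity-multiplexing tradeoff of perfect receiver knowledge with $K$ levels of noiseless feedback. We give a short proof of this result, for their protocol and for any number of antennas, number of rounds and multiplexing gain. The original proof uses the joint distribution of the eigenvalue exponents of the channel and its estimate, together with an induction over the decisions of the two nodes. We need neither. Each received pilot is itself a Gaussian matrix, and outside a negligible event the whole exchange is described by two stopping times. The power constraints then follow from a union bound, and the outage probability from one perturbation inequality. The argument also shows that the forward and feedback channels need not be independent.

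## I. INTRODUCTION

A transmitter with a long-term power budget can afford a very large power in a deep fade, because deep fades are rare. To do so, it must learn that the fade has occurred. If the receiver knows the channel and reports one of $K$ levels without error, the resulting gain in diversity is well understood [5], [6]. In a real link, however, the receiver sees the channel only through a noisy pilot, and its report crosses a second fading channel.

Aggarwal and Sabharwal studied both impairments in [3]. They recovered the performance of two perfect feedback levels by combining power-controlled feedback with the power-controlled training of [4]. In [1] they extended this to every $K$ with an *iterative quantization protocol*, in which the pilot power is raised round by round until the receiver reports that it suffices. The analysis of this protocol, Theorem 3 of [1], is the central result of that paper and the subject of this one.

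The proof in [1] follows the true channel and its successive estimates together. It rests on the joint density of their eigenvalue exponents [1, Lemma 3], which is imported from [3]. It verifies the power constraints by an induction over the bits sent and the bits decoded, and it bounds the outage by splitting the channel space into shells. We know of no other proof.

In this paper, we analyze the observations of the nodes instead. The matrix that a node would receive if a given pilot were sent has i.i.d. Gaussian entries. The chance that it fails the receiver's determinant test is therefore an ordinary outage probability, known from Zheng and Tse [2]. Moreover, when no noise matrix is unusually large, the exchange is determined by two numbers: the round in which the receiver first acknowledges, and the round in which the transmitter first hears it. With these two observations the proof takes three short steps.

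The protocol is that of [1]. So is the insight that silence is almost never mistaken for a signal, which we use in the first step. Choosing each power as the inverse of the probability of needing it goes back to [5], [6], and appears for ARQ in [7]. Confining the noise to a ball of logarithmic size is a standard device, used for example in the bounded-distance decoder of [7]. Our contribution is the shorter analysis, which uses no lemma from [1] or [3].

Section II fixes the model. Section III recalls the earlier results, then states and discusses the protocol and the theorem. Section IV concludes, and the proofs are in the appendices.

## II. PROBLEM FORMULATION

### A. Two-way Channel Model

Node $\mathsf T$ has $m$ antennas, node $\mathsf R$ has $n$, and $\ell=\min(m,n)$. The two links are

$$\mathsf T\to\mathsf R:\ Y=HX+W,\qquad\qquad \mathsf R\to\mathsf T:\ Y_f=H_fX_f+W_f .$$

Each of $H$ and $H_f$ has i.i.d. $CN(0,1)$ entries and stays fixed over a block of finite length. The noise entries are i.i.d. $CN(0,1)$ and independent of the channels. Neither node knows either channel in advance. Each node has a long-term average power budget of $\rho=\mathsf{SNR}$ per channel use. In the frequency-division duplex (FDD) model of [1], $H$ and $H_f$ are independent.

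We write $\Pi$ for probability and $\|\cdot\|$ for the Frobenius norm. Logarithms are natural, and

$$\Phi(A)=\det(I+AA^\dagger).$$

### B. Multi-round Protocols

In each of rounds $1,\dots,K-1$, node $\mathsf T$ may send a pilot and node $\mathsf R$ may reply. In round $K$, node $\mathsf T$ sends a pilot followed by Gaussian data at the same power. A pilot of power $P$ is $\sqrt P\,I_m$ on the forward link and $\sqrt P\,I_n$ on the reverse link. The pilot observations in round $i$ are $Y_i$ and $Y_{f,i}$, and their noise matrices are $W_i$ and $W_{f,i}$. As in [1], the channel uses spent on pilots are not charged against the rate.

### C. Diversity-Multiplexing Tradeoff

We write $a\,\dot\le\,b$ if, for every $\delta>0$, $a\le\rho^\delta b$ for all large $\rho$. We write $a\doteq b$ if this holds in both directions, and $a\doteq0$ if $a$ decays faster than every power of $\rho$. A rate $R$ has multiplexing gain $r$ if $R/\log\rho\to r$.

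If the power in round $K$ is $P$, then $Y_K=\sqrt PH+W_K$ serves as the estimate of $\sqrt PH$. Its error has mean squared norm $mn$. Treating this error as noise, as in [1, Section II-C and Appendix A], gives the outage event

$$\mathcal O=\Big\{\Phi\big(Y_K/\sqrt{1+mn}\big)<e^R\Big\}.\tag{1}$$

Diversity order $D$ is achieved if $\Pi(\mathcal O)\,\dot\le\,\rho^{-D}$. Appendix D shows that our upper bounds also hold when outage is defined by the exact conditional mutual information.

Let $d(\cdot)$ be the piecewise linear function through the points $(k,(m-k)(n-k))$, $k=0,\dots,\ell$. For $0\le r<\ell$ and $p\ge1$, set

$$G(r,p)=p\,d(r/p),\qquad G_0(r)=0,\qquad G_i(r)=G\big(r,1+G_{i-1}(r)\big).$$

The function $G$ is continuous, positive and strictly increasing in $p$. Hence each $G_i$ is continuous, and $G_0<G_1<G_2<\cdots$. Since $d(0)=mn$ and every slope of $d$ is at most $-1$,

$$G(r,p)\le mnp-r.\tag{2}$$

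## III. FDD PROTOCOLS: ITERATIVE QUANTIZATION

### A. Prior Results: Perfect Receiver Knowledge

If the receiver knows $H$ and has $K$ levels of noiseless feedback, diversity $G_K(r)$ is achievable [6]. This is the benchmark to be matched, and we do not use it in the proof. We do use the classical outage exponent without feedback, on which [1] also relies.

**Theorem 1** ([2, Theorem 4]). *If $H$ is $n\times m$ with i.i.d. $CN(0,1)$ entries and $0<t<\ell$, then $\Pi\big(\Phi(\sqrt v\,H)<v^t\big)=v^{-d(t)+o(1)}$ as $v\to\infty$.*

The probability is monotone in $t$ and $d$ is continuous, so the theorem has the following form. Let $Z$ be $n\times m$ with i.i.d. $CN(0,v)$ entries, where $v\doteq\rho^p$ and $p\ge1$. Let $\tau\doteq\rho^s$ with $0\le s<\ell$. Then

$$\Pi\big(\Phi(Z)<\tau\big)\ \dot\le\ \rho^{-G(s,p)},\qquad\text{with }\doteq\text{ if }s>0.\tag{3}$$

### B. Iterative Quantization: $K$ Levels in $K$ Rounds of Training

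Fix $K\ge1$ and $0\le r<\ell$. For $\epsilon>0$, put

$$s=r+\epsilon,\qquad g_i=G_i(s),\qquad P_i=\rho^{1+g_{i-1}},\qquad \kappa_i=\frac{P_i}{1+P_i}.$$

We take $\epsilon$ small enough that $s<\ell$ and $g_i-g_{i-1}>\epsilon$ for $1\le i\le K$. By continuity, all sufficiently small $\epsilon$ qualify. The protocol of [1, Section III-C] runs as follows.

1) **Round $i<K$ (forward):** If $\mathsf T$ has already detected an acknowledgement (ACK), it is silent. Otherwise it sends a pilot of power $P_i$. Node $\mathsf R$ applies one of two tests to $Y_i$.
   - If it has not yet sent an ACK, it applies the *determinant test* $\Phi(\kappa_iY_i)\ge\rho^s$. Here $\kappa_iY_i$ is the MMSE estimate of $\sqrt{P_i}H$, computed as if the pilot had been sent.
   - If it has already sent an ACK, it applies the *energy test* $\|Y_i\|^2\ge\rho^\epsilon$.

2) **Round $i<K$ (reverse):** If the test is passed, $\mathsf R$ sends an ACK, which is a pilot of power $P_i$. Otherwise it is silent. Node $\mathsf T$ detects an ACK if $\|Y_{f,i}\|^2\ge\rho^{\epsilon/mn}$.

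3) **Round $K$ (forward only):** Let $J$ be the first round in which $\mathsf T$ detected an ACK, with $J=K$ if there was none. Node $\mathsf T$ sends a pilot and the data at power $P_J$.

**Remark 1.** In the notation of [1], sending an ACK is $q_i=0$, and $J$ is the first index with $\widehat q_i=0$. We read the index $u$ below its equation (18) as $i-1$, in agreement with its Appendix C. The pilot sequences are left unspecified in [1]. Its detection exponent $mn$ presupposes that they excite every antenna, as ours do.

**Theorem 2** ([1, Theorem 3]). *Under the above protocol, the average power of each node is $\dot\le\,\rho$. For every rate with multiplexing gain $r$,*

$$\Pi(\mathcal O)\ \dot\le\ \rho^{-G(r,\,1+G_{K-1}(r+\epsilon))},$$

*with $\doteq$ if $r>0$. As $\epsilon\to0$, this diversity order tends to $G_K(r)$.*

*Proof:* See Appendix B. ∎

As in [1], the theorem meets the power constraints in the exponent and reaches $G_K(r)$ in the limit. A routine adjustment removes both qualifications.

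**Corollary 1.** *With parameters that depend on $\rho$, the protocol has average power at most $\rho$ at each node for all large $\rho$, and $\Pi(\mathcal O)\,\dot\le\,\rho^{-G_K(r)}$.*

*Proof:* See Appendix C. ∎

**Example 1 (SISO, $K=3$):** Here $G(r,p)=p-r$, and the three powers are $\rho$, $\rho^{2-s}$ and $\rho^{3-2s}$. A received pilot of power $P_i$ is a $CN(0,1+P_i)$ scalar. It fails the determinant test with probability about $\rho^s/P_i$, and an ACK is missed with probability at most $\rho^\epsilon/P_i$. So $\mathsf T$ moves beyond level $i$ with probability $\dot\le\,\rho^s/P_i=\rho/P_{i+1}$, which is just what the budget allows. An acknowledged pilot certifies that the current power is enough. Outage therefore arises only at the top level, with probability $\dot\le\,\rho^r/P_3$. The diversity order tends to $3(1-r)$. ∎

### C. Discussion of the Proof

Both tests at $\mathsf R$, the test at $\mathsf T$ and the outage event (1) are conditions on received pilots. The proof therefore never asks how the eigenvalues of an estimate are distributed given those of $H$.

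For the power constraints, it is enough to note that $\mathsf T$ continues past round $i$ only if one of the two pilots of that round fails its test. Earlier rounds play no part in this bound, so no induction is needed. For the outage, we compare just two pilots, the first acknowledged one and the final one. After rescaling they differ only by noise, so a deterministic inequality suffices. The comparison shows that, outside a negligible event, the protocol is in outage exactly when a transmitter that always used $P_K$ would be.

**Remark 2.** The proof uses only the marginal laws of $H$ and $H_f$. Theorem 2 and Corollary 1 thus hold for any dependence between the two channels, even one that varies with $\rho$.

## IV. CONCLUSIONS

We have derived the iterative quantization theorem of [1] from the Zheng–Tse outage exponent, a union bound and Weyl's inequality. The tradeoff $G_K(r)$ is achievable under exact average power constraints and for any correlation between the two links. We have not revisited the other results of [1], namely its multi-bit protocol with 1.5 rounds and its protocols that exploit reciprocity for a larger diversity order.

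## APPENDIX A
## TECHNICAL PRELIMINARIES

*1) Gaussian matrices:* The squared modulus of a $CN(0,v)$ variable is exponential with mean $v$. So if $Z$ has $mn$ independent $CN(0,v)$ entries and $W$ has $mn$ independent $CN(0,1)$ entries, then

$$\Pi\big(\|Z\|^2<\theta\big)\le(\theta/v)^{mn},\qquad\qquad \mathbb E\,e^{\|W\|^2/2}=2^{mn}.\tag{4}$$

*2) Perturbation of the determinant:*

**Lemma 1.** *For $n\times m$ matrices $A,B$ and $0\le c\le1$,*

$$\Phi(A+B)\le(1+\|B\|)^{2\ell}\,\Phi(A),\qquad\qquad c^{2\ell}\,\Phi(A)\le\Phi(cA)\le\Phi(A).$$

*Proof:* In terms of singular values, $\Phi(A)=\prod_{k=1}^{\ell}(1+\sigma_k(A)^2)$, which gives the second claim. The first follows from Weyl's inequality $\sigma_k(A+B)\le\sigma_k(A)+\|B\|$ [8] and the bound $1+(a+b)^2\le(1+a^2)(1+b)^2$ for $a,b\ge0$. ∎

## APPENDIX B
## PROOF OF THEOREM 2

Throughout, $\rho$ is large. Whether or not the corresponding pilots are sent, define

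$$Z_i=\sqrt{P_i}\,H+W_i\quad(i\le K),\qquad\qquad Z_{f,i}=\sqrt{P_i}\,H_f+W_{f,i}\quad(i<K).$$

Each of these matrices has i.i.d. $CN(0,1+P_i)$ entries. We have $Y_i=Z_i$ for $i\le J$, and $Y_{f,i}=Z_{f,i}$ whenever $\mathsf R$ sends an ACK in round $i$.

Let $S$ be the first round in which $\mathsf R$ sends an ACK, with $S=K$ if there is none. Let $\mathcal Q$ be the event that all $2K-1$ pilot noise matrices have norm at most $\log\rho$. By (4) and Markov's inequality,

$$\Pi(\mathcal Q^c)\le(2K-1)\,2^{mn}e^{-(\log\rho)^2/2}\doteq0 .$$

**1) The exchange.** *On $\mathcal Q$, we have $S\le J$, and $\mathsf R$ sends an ACK in round $i<K$ if and only if $S\le i\le J$.*

On $\mathcal Q$, noise alone is below both energy thresholds. So $\mathsf T$ detects nothing before round $S$, which gives $S\le J$. After round $J$, node $\mathsf R$ applies the energy test to noise alone and stays silent.

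It remains to treat rounds $i<K$ with $S<i\le J$. Since $Z_S$ passed the determinant test, Lemma 1 with $A=0$ gives $\|Z_S\|\ge\rho^{s/(2\ell)}-1$. Hence $\sqrt{P_S}\,\|H\|\ge\|Z_S\|-\log\rho\ge1$. As $g_S-g_{S-1}>\epsilon$,

$$\|Y_i\|\ge\sqrt{P_i/P_S}-\log\rho\ge\rho^{\epsilon/2},$$

and the energy test is passed.

**2) Power constraints.** Let $1\le i<K$, and suppose that $\mathcal Q$ holds and $J>i$. If $S>i$, then $Z_i$ failed the determinant test. If $S\le i$, then by Step 1 an ACK was sent in round $i$, and $\mathsf T$ missed it. Therefore

$$\Pi(J>i)\le\Pi\big(\Phi(\kappa_iZ_i)<\rho^s\big)+\Pi\big(\|Z_{f,i}\|^2<\rho^{\epsilon/mn}\big)+\Pi(\mathcal Q^c).$$

The entries of $\kappa_iZ_i$ have variance $\doteq P_i$, so the first term is $\dot\le\,\rho^{-G(s,1+g_{i-1})}=\rho^{-g_i}$ by (3). The second term is at most $\rho^{\epsilon-mn(1+g_{i-1})}$ by (4), and this is at most $\rho^{-g_i}$ by (2) and $\epsilon\le s$. Thus $\Pi(J\ge i)\,\dot\le\,\rho^{-g_{i-1}}$ for all $1\le i\le K$, the case $i=1$ being trivial.

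By Step 1, on $\mathcal Q$ neither node uses a power above $P_J$. So the average power of each node is at most

$$\sum_{i=1}^KP_i\,\Pi(J\ge i)+P_K\,\Pi(\mathcal Q^c)\ \dot\le\ \rho .$$

**3) Outage.** *On $\mathcal Q$, the event $\mathcal O$ coincides with $\mathcal O^*=\{\Phi(Z_K/\sqrt{1+mn})<e^R\}$.*

If $S=K$, then $J=K$ and $Y_K=Z_K$, so the claim holds. If $S<K$, we show that neither event occurs. Both $Y_K$ and $Z_K$ have the form $Y=\sqrt PH+W_K$ with $P\ge P_S$. With $c=\kappa_S\sqrt{P_S/P}\le1$,

$$\kappa_SZ_S=cY+(\kappa_SW_S-cW_K),$$

and the bracket has norm at most $2\log\rho$. Since $Z_S$ passed the determinant test, Lemma 1 gives

$$\rho^{r+\epsilon}\le\Phi(\kappa_SZ_S)\le(1+2\log\rho)^{2\ell}\,(1+mn)^{\ell}\,\Phi\big(Y/\sqrt{1+mn}\big).$$

As $e^R\doteq\rho^r$, it follows that $\Phi(Y/\sqrt{1+mn})\ge e^R$. This proves the claim.

Hence $|\Pi(\mathcal O)-\Pi(\mathcal O^*)|\le\Pi(\mathcal Q^c)\doteq0$. Applying (3) to $Z_K/\sqrt{1+mn}$ gives $\Pi(\mathcal O^*)\,\dot\le\,\rho^{-G(r,1+g_{K-1})}$, with $\doteq$ if $r>0$. By continuity, the exponent tends to $G_K(r)$ as $\epsilon\to0$. ∎

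## APPENDIX C
## PROOF OF COROLLARY 1

For small $\delta>0$, run the protocol with $\rho^{1-\delta}$ in place of $\rho$, with $r'=r/(1-\delta)$ in place of $r$, and with $\epsilon=\delta$. By Theorem 2, both average powers are at most $\rho$ for large $\rho$. The diversity order is at least $(1-\delta)\,G(r',1+G_{K-1}(r'+\delta))$, which tends to $G_K(r)$ as $\delta\to0$.

So for each integer $k\ge1$ there are $\delta_k$ and $\rho_k$ such that, for $\rho\ge\rho_k$, both power constraints hold and $\Pi(\mathcal O)\le\rho^{-G_K(r)+1/k}$. Take $\rho_k$ increasing to infinity, and use $\delta_k$ when $\rho_k\le\rho<\rho_{k+1}$. ∎

## APPENDIX D
## OUTAGE OF THE EXACT MUTUAL INFORMATION

This appendix is not needed for the criterion (1). Since $P_J$ depends on $H$, we check that treating the estimation error as noise is still justified. The argument is the usual linear-estimator bound, in the spirit of [9].

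Write a data symbol as $u/\sqrt m$ with $u\sim CN(0,I_m)$. Its output is $y=Bu+z$, where $B=Y_K/\sqrt m$, $z=w-W_Ku/\sqrt m$, and $w$ is the receiver noise. Condition on $Y_K$, and set $V=\mathbb E[\|W_K\|^2\mid Y_K]$ and $M=I+B^\dagger B$. Consider

$$\xi=M^{1/2}u-M^{-1/2}B^\dagger y=M^{-1/2}\begin{bmatrix}I&-B^\dagger\end{bmatrix}\begin{bmatrix}u\\ z\end{bmatrix}.$$

The matrix $M^{-1/2}[\,I\ \ {-B^\dagger}]$ has orthonormal rows, so $\mathbb E\|\xi\|^2\le m+n+V/m$. Also $h(u\mid y)\le h(\xi)-\log\det M$. Since the Gaussian maximizes entropy for a given second moment,

$$I(u;y)\ \ge\ \log\Phi(Y_K/\sqrt m)-m\log(1+n+V).$$

For several independent data symbols, the total information is at least the sum of these per-symbol terms.

Now remove the conditioning. Jensen's inequality and (4) give $\mathbb E\,e^{V/2}\le2^{mn}$, so $\Pi(V>(\log\rho)^2)\doteq0$. Outside this event, $I(u;y)<R$ implies the event (1) at rate $R+m\log(1+n+(\log\rho)^2)$. That rate has the same multiplexing gain as $R$. The upper bound of Theorem 2, and with it Corollary 1, therefore holds for $\Pi(I(u;y)<R)$. ∎
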